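\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill Q.E.D.\medskip}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ci}{\mathcal I}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\fm}{\mathfrak M}
\newcommand{\fy}{\mathfrak Y}
\newcommand{\Tb}{\overline T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}

\title{Isomorphisms of Moduli Spaces of\\ Semistable Principal Bundles\\ (in all characteristics)}
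\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, $X$ a smooth projective curve of genus $g\ge2$ over $k$, and $H$ a non-trivial semisimple group. We write $M_X(H)$ for the component of the moduli space of semistable principal $H$-bundles which contains the trivial bundle. For simply connected $H$ this is the whole moduli space.

These spaces were constructed by Ramanathan in characteristic $0$ (\cite{ra}). Balaji and Parameswaran established their existence and projectivity in characteristic $p$, under bounds on $p$ coming from the heights of representations (\cite{bp}). The bounds were removed by Heinloth and by G\'omez, Langer, Schmitt and Sols (\cite{he1}, \cite{glss}). One then wants to know whether the variety $M_X(H)$ remembers $X$ and $H$, and what its automorphisms are.

Over $\mathbf C$ these questions have a long history. For vector bundles the Torelli theorem goes back to Mumford--Newstead and Narasimhan--Ramanan (\cite{mn}, \cite{nr2}), and the automorphisms were found by Kouvidakis--Pantev (\cite{kp}, cf.\ also \cite{hr}). For principal bundles the Torelli theorem was proved by Biswas--Hoffmann for $g\ge3$ (\cite{bh}). The automorphisms were found for symplectic groups in \cite{bgm}, and for almost simple groups and $g\ge4$ by Fringuelli (\cite{fr}), by means of the Hitchin fibration in characteristic $0$.

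Our aim is to answer both questions with {\it no restriction on the characteristic}. Call the pair $(X,H)$ {\it exceptional} if $g=2$ and $H$ has a simple factor of type $A_1$.

\medskip
\noindent{\bf Theorem \ref{torelli}} ({\it Torelli theorem}) Let $(X,H)$ and $(X',H')$ be non-exceptional. If $M_X(H)\simeq M_{X'}(H')$, then $X\simeq X'$ and the root systems of $H$ and $H'$ are isomorphic.

\medskip
An isomorphism of curves, an isomorphism of groups, and twisting by a torsor under the centre $Z$ of the structure group each induce an isomorphism of moduli spaces. We call their composites {\it standard}.

\medskip
\noindent{\bf Theorem \ref{main}} Let $(X,H)$ and $(X',H')$ be non-exceptional, with $H$ and $H'$ almost simple and simply connected. Then every isomorphism $M_X(H)\to M_{X'}(H')$ is standard, and
\[
\Aut M_X(H)\;=\;H^1_{\rm fppf}(X,Z)\rtimes\bigl(\Out H\times\Aut X\bigr).
\]

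The exception is necessary, since $M_X(SL(2))=\mathbf P^3$ for every complex curve of genus $2$ (\cite{nr1}). The theorems include the bad primes and the torsion primes of $H$. As far as we know, for general $H$ they are new in every positive characteristic, and Theorem \ref{main} is new over $\mathbf C$ when $g=2$ or $3$.

The idea of looking for the Jacobian inside the strictly semistable locus is that of \cite{nr1} and \cite{bh}. The obstacle in characteristic $p$ is one already met in \cite{bp}: automorphism groups of polystable bundles need not be linearly reductive, so Luna's slice theorem is not available at every point. We use it only at general bundles induced from a maximal torus, where it holds for all $p$. We then characterise the locus of these bundles by the ranks of local class groups, and for this geometric reductivity suffices.

Our treatment of automorphisms uses neither the Hitchin fibration nor minimal rational curves. In the moduli stack, the normal bundle of the toral locus is a sum of Picard bundles, one for each root. After composing with a standard map, an automorphism acts on these by scalars. By letting two infinitesimal modifications of a bundle collide, we show that the scalars respect the Lie bracket and so come from the torus. The positivity of the Picard bundles then forces the automorphism to be the identity to all orders.

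We do not treat the other components of the moduli space when $H$ is not simply connected. Also, Theorem \ref{main} concerns the group of $k$-automorphisms and not its scheme structure.

The paper is arranged as follows. In \S3 we prove what we need about Picard bundles. In \S4 we describe the moduli stack near the toral locus, and in \S5 we show that this locus is intrinsic. In \S6 we lift isomorphisms to the stack and deduce the Torelli theorem. The scalars are introduced in \S7 and computed in \S8. The proof of Theorem \ref{main} is completed in \S9.

\bigskip
\noindent{\large\bf Contents}
{\small
\begin{enumerate}
\item Introduction
\item Notations and Conventions
\item Picard bundles and some consequences
\item The toral locus and slice theorem
\item Local class groups
\item Extension to the stack and Torelli theorem
\item Towards the automorphism group
\item Colliding modifications and the Lie bracket
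\item Rigidity theorem
\end{enumerate}}

\section{Notations and Conventions}

{\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item The field $k$ has characteristic $p\ge0$. All isomorphisms are over $k$. An open subset is {\it big} if its complement has codimension at least $2$.

\item $T\subset H$ is a maximal torus, of dimension $r$. We write $W$ for the Weyl group, $\Phi$ for the roots, $Q$ for the root lattice and $\Lambda$ for the cocharacter lattice. $Z$ is the scheme-theoretic centre, so that $\Tb=T/Z$ has character group $Q$.

\item $J$ is the Jacobian of $X$ and $\theta$ its principal polarisation. Slopes of sheaves on $J$ are taken with respect to $\theta$. The Poincar\'e bundle $\cl$ on $X\times J$ is normalised at a point of $X$, and $\cl_x\in\Pic^0(J)$ is its restriction to $x\times J$.

\item $A=\Lambda\otimes J$ is the abelian variety of $T$-bundles of degree zero. A character $\chi$ gives a homomorphism $\chi:A\to J$, and we write $\xi_\chi$ for the line bundle $\chi(\xi)$. A cocharacter $v$ gives $v:J\to A$, which is a closed embedding if $v$ is primitive. $E_\xi$ is the $H$-bundle induced by $\xi$. Using $\cl$ we get a family of these bundles on $X\times A$.

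\item $\cm$ is the component of the stack of semistable $H$-bundles containing the trivial bundle, and $M=M_X(H)$. We use the existence theorem in the following form (\cite{glss}): $\cm=[R/\Gamma]$, where $R$ is a smooth variety and $\Gamma$ a general linear group, and there is a good quotient $R\to M$ with $M$ a normal projective variety. We write $\pi:\cm\to M$ for the induced map.

\item $\fm$ is the rigidification of $\cm$ along $Z$ (\cite[Appendix A]{aov}). It has the same points as $\cm$, and its automorphism groups are those of $\cm$ divided by $Z$. The map $\pi$ factors through $\fm$. For $U\subset M$ open, $\fm_U$ is its inverse image.

\item Objects attached to $(X',H')$ carry a prime.
\end{enumerate}}

\section{Picard bundles and some consequences}

Let $\cp=R^1{\rm pr}_{J*}\cl$. On $J-\{0\}$ this is a vector bundle of rank $g-1$ with fibres $H^1(X,\xi)$, and $c_1(\cp)$ is numerically $\theta$. For $\alpha\in\Phi$ put $\cp_\alpha=\alpha^*\cp$. We also let $\cp_0$ denote the tangent bundle of $A$, which is trivial with fibre $H^1(X,\co_X)\otimes{\rm Lie}\,T$.

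For Picard bundles of large degree the following is due to Kempf and Ein--Lazarsfeld (\cite{ke}, \cite{el}). We need degree zero and arbitrary $p$.

\begin{lem}\label{stable}
The bundle $\cp$ on $J-\{0\}$ is slope stable, of slope $\mu_0=g!/(g-1)$.
\end{lem}

\pf The fibre of $\cp^\vee$ at $\xi$ is $H^0(X,K_X\otimes\xi^{-1})$. Evaluation at $x\in X$ therefore gives a map $\cp^\vee\to\cl_x^{-1}$. Let $\mathcal G\subset\cp^\vee$ have rank $s\ge1$ and put $D=(\det\mathcal G)^{-1}$, a line bundle on $J$. For general $x_1,\dots,x_s$ the map $\mathcal G\to\bigoplus\cl_{x_i}^{-1}$ is generically an isomorphism. Hence $D\otimes\cl_{x_1}^{-1}\otimes\dots\otimes\cl_{x_s}^{-1}$ is effective.

Suppose that $D$ is not ample. Then there is an abelian subvariety $J_1\ne0$ on which every effective line bundle numerically equivalent to $D$ is trivial. So $\cl_x|_{J_1}$ does not depend on $x$. This is impossible, since the differences of the $\cl_x$ generate $\Pic^0(J)$, which surjects onto $\Pic^0(J_1)$.

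Thus $D$ is ample and $D^g\ge g!$. The Hodge index inequalities give
\[
D\cdot\theta^{g-1}\ \ge\ (D^g)^{1/g}(\theta^g)^{(g-1)/g}\ \ge\ g!.
\]
So $\mu(\mathcal G)\le-g!/s$, which is less than $-\mu_0$ if $s<g-1$. \qed

For $\mathbf a=(a_\alpha)\in\mathbf N^\Phi$ put
\[
\cR_{\mathbf a}=\bigotimes_{\alpha\in\Phi}\Sym^{a_\alpha}\cp_\alpha^\vee .
\]
We shall test these bundles on the maps
\[
j=j_{\xi,v}:J\to A,\qquad y\mapsto\xi+v(y)\qquad(\xi\in A,\ v\in\Lambda).
\]
For fixed $v$ and general $\xi$, the inverse image under $j$ of a given big open set is big, and a given non-zero map of vector bundles has non-zero pull-back.

\begin{prop}\label{slopes}
If there is a non-zero map $\cR_{\mathbf a}\to\cR_{\mathbf b}$ over a big open subset of $A$, then
\[
\sum_{\alpha}(b_\alpha-a_\alpha)\,\alpha(v)^2\le0\qquad\mbox{for all }v\in\Lambda .
\]
\end{prop}

\pf On an abelian variety, slope semistable sheaves are strongly semistable (\cite{mr}). Strong semistability is preserved by finite pull-back, tensor products and symmetric powers (\cite{rr}).

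Now $\alpha\circ j$ is multiplication by $\alpha(v)$ followed by a translation. So by Lemma \ref{stable}, $j^*\cp_\alpha$ is semistable of slope $\alpha(v)^2\mu_0$. This also holds when $\alpha(v)=0$, the bundle being trivial. Hence $j^*\cR_{\mathbf a}$ is semistable of slope $-\mu_0\sum a_\alpha\alpha(v)^2$. A non-zero map between semistable sheaves cannot decrease the slope. \qed

\begin{lem}\label{vanish}
Let $\alpha,\beta\in\Phi$ with $\alpha+\beta\in\Phi\cup\{0\}$. For $(x,y)$ in a dense open subset of $X\times X$, the bundle
\[
\cp_{\alpha+\beta}\otimes\alpha^*\cl_x^{-1}\otimes\beta^*\cl_y^{-1}
\]
has no non-zero section on any big open subset of $A$.
\end{lem}

\pf Choose $v$ with $(\alpha+\beta)(v)=0$ and $\alpha(v)\ne0$. The pull-back of our bundle by $j_{\xi,v}$ is a direct sum of copies of $(\cl_y\otimes\cl_x^{-1})^{\alpha(v)}$. For general $(x,y)$ this is a non-trivial element of $\Pic^0(J)$, and so it has no sections. \qed

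\begin{lem}\label{simple}
Let $\alpha\in\Phi$ and $\epsilon=\pm1$. Suppose that $\cp_\alpha\simeq\cp_{\epsilon\alpha}\otimes\lambda$ on a big open set, for a line bundle $\lambda$.
\begin{enumerate}
\item[(a)] If $\epsilon=-1$, then $X$ is hyperelliptic.
\item[(b)] If $\epsilon=1$, then $\lambda$ is trivial and the isomorphism is a scalar.
\end{enumerate}
\end{lem}

\pf If $g=2$, then $X$ is hyperelliptic and $\cp_\alpha$ has rank one, so both statements are clear. Let $g\ge3$. The sheaf $\cp_\alpha$ is the cokernel of an injective map of vector bundles, and it is locally free outside codimension $g$. It is therefore reflexive, and the isomorphism extends to $A$. Taking determinants gives $\lambda\in\Pic^0(A)$.

Let $f:X\to\Pic^0(A)$ be the map $x\mapsto\alpha^*\cl_x$. Up to a shift, $\cp_{\epsilon\alpha}$ is the Fourier--Mukai transform of $(\epsilon f)_*\co_X$. This transform is an equivalence which exchanges translations with tensor products by $\Pic^0(A)$ (\cite{mu}). Comparing supports, we get $f(X)=\epsilon f(X)+\lambda$.

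Regard $X$ as embedded in $\Pic^0(J)$. The kernel of $\alpha^*$ is finite and $X$ is irreducible, so $X=\epsilon X+\lambda_0$ for some $\lambda_0$ with $\alpha^*\lambda_0=\lambda$. If $\epsilon=-1$ this gives a pencil of degree $2$ on $X$. If $\epsilon=1$ then $\lambda_0=0$, since an automorphism of $X$ acting trivially on $J$ is the identity.

It remains to see that the endomorphisms of $f_*\co_X$ are scalars. As $X$ is not invariant under any non-zero translation, $f$ is injective outside a finite set. So $k(X)$ is purely inseparable over $k(f(X))$, possibly of degree one. An endomorphism of $f_*\co_X$ is then linear over the $q$-th powers in $k(X)$, where $q$ is $1$ or a power of $p$. It is thus a regular differential operator on $X$. If it had order $n>0$, its symbol would be a non-zero section of $K_X^{-n}$. Hence it is a constant. \qed

\section{The toral locus and slice theorem}

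For each proper parabolic subgroup $P\supset T$ fix an equivariant embedding $H/P\subset\mathbf P(V_P)$. Choose a finite $W$-stable set $\Xi$ of non-zero characters which contains
\begin{itemize}
\item the roots,
\item the differences of distinct weights of each $V_P$,
\item for each $w\ne1$, a character of the form $w\chi-\chi$.
\end{itemize}
Let $A_0\subset A$ be the set of $\xi$ such that $\xi_\chi$ is non-trivial for all $\chi\in\Xi$. Its complement has codimension $g$, so $A_0$ is big. The group $W$ acts freely on it.

\begin{lem}\label{toral}
\begin{enumerate}
\item[(a)] Every $E_\xi$ is semistable. So we have a morphism $\nu:A\to M$.
\item[(b)] Let $E$ be semistable. A torus in $\Aut E$ has dimension at most $r$. If there is one of dimension $r$, then $E\simeq E_\xi$ for some $\xi\in A$.
\item[(c)] For $\xi\in A_0$, the group scheme $\Aut E_\xi$ equals $T$, the orbit of $E_\xi$ in $R$ is closed, and $\nu^{-1}(\nu(\xi))=W\xi$.
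\end{enumerate}
\end{lem}

\pf (a) Take any equivariant map $H/P\to\mathbf P(V)$. A reduction of $E_\xi$ to $P$ gives a line subbundle of $E_\xi(V)$. The latter is a direct sum of line bundles of degree zero, so the subbundle has degree $\le0$.

(b) By the rigidity of tori, a torus in $\Aut E$ gives a split subtorus of the adjoint group scheme of $E$ over $X$. So its dimension is at most $r$. If equality holds, this subtorus is maximal and gives a reduction of $E$ to the normaliser of $T$. Since the subtorus is split, $E$ reduces further to $T$. Semistability, applied to two opposite Borel subgroups, shows that this $T$-bundle has degree zero.

(c) We have $H^0(X,\ad E_\xi)={\rm Lie}\,T$, so $\Aut E_\xi$ is smooth with identity component $T$. An isomorphism $E_\xi\simeq E_{\xi'}$ must then match the two copies of $T$. So it is locally given by functions with values in the normaliser of $T$, and $\xi'=w\xi$ for the corresponding $w\in W$. As $W$ acts freely on $A_0$, we get $\Aut E_\xi=T$.

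By the Hilbert--Mumford theorem, the closed orbit in the closure of the orbit of $E_\xi$ is reached along a one-parameter subgroup. Such a degeneration is given by a parabolic reduction of $E_\xi$, and the limit is induced from the associated Levi bundle (\cite[\S1]{he2}). The limit is semistable, so the reduction has degree zero on all characters of the parabolic $P$. If $P\ne H$, the corresponding line subbundle of $E_\xi(V_P)$ thus has degree zero. Distinct weights of $V_P$ give non-isomorphic line bundles, so this subbundle comes from a fixed line in one weight space. The reduction is therefore given by a $T$-fixed point of $H/P$, and the limit is $E_\xi$ itself.

Finally let $\nu(\xi')=\nu(\xi)$. The orbit of $E_\xi$ lies in the closure of that of $E_{\xi'}$, and $\dim\Aut E_{\xi'}\ge r=\dim\Aut E_\xi$. So the two orbits coincide, and $\xi'\in W\xi$. \qed

We call $Y=\nu(A)$ the {\it toral locus}, and we put $Y_0=\nu(A_0)$. By Lemma \ref{toral}(c), $Y_0$ is open in $Y$, and it is big in $Y$. {\it From now on all pairs $(X,H)$ are non-exceptional.}

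\begin{lem}\label{free}
Let $N$ be a $\Tb$-module whose weights are the roots, each with multiplicity $g-1$. Fix a basis of weight vectors. Then every vector with at most one zero coordinate has a closed orbit and trivial scheme-theoretic stabiliser.
\end{lem}

\pf For each root $\alpha$, at least one of $\pm\alpha$ occurs in the vector. So the weights which occur generate $Q$, and the stabiliser is trivial.

The orbit is closed if these weights satisfy a linear relation with all coefficients positive. If all the roots occur, take $\sum_{\gamma\in\Phi}\gamma=0$. Otherwise $g=2$ and just one root $\alpha$ is missing. As there is no factor of type $A_1$, there is a root $\beta\ne\alpha$ with $\langle\beta,\alpha^\vee\rangle>0$. Then $\alpha$ is a positive multiple of $\beta+(-s_\alpha\beta)$, and we substitute this in the previous relation. \qed

The family $E_\xi$ gives a morphism $\iota:A_0\times B\Tb\to\fm$.

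\begin{prop}\label{slice}
There is an open set $U\subset M$ with $U\cap Y=Y_0$ and with the following properties.
\begin{enumerate}
\item[(a)] \'Etale locally on $U$, the map $\fm_U\to U$ has the form $[S/\Tb]\to S/\!/\Tb$, with $S$ smooth and affine.
\item[(b)] This map is an isomorphism over an open set which is big both in $U$ and in $\fm_U$.
\item[(c)] The reduced locus $\fy\subset\fm_U$ of points with $r$-dimensional stabiliser is smooth, and it is a gerbe over $Y_0$. The map $A_0\to Y_0$ is an \'etale Galois cover with group $W$, and $\iota$ identifies $A_0\times B\Tb$ with the pull-back of $\fy$ to $A_0$.
\item[(d)] The normal bundle of $\fy$ pulls back to $\mathcal N=\bigoplus_{\alpha\in\Phi}\cp_\alpha$, where $\Tb$ acts on $\cp_\alpha$ by $\alpha$.
\end{enumerate}
\end{prop}

\pf Luna's slice theorem holds in any characteristic at a closed orbit in a smooth affine variety whose scheme-theoretic stabiliser is smooth and linearly reductive (\cite{br}). By Lemma \ref{toral}(c) it applies to $E_\xi$ for $\xi\in A_0$. It gives a smooth affine $T$-variety $S$ such that $[S/T]$ is the pull-back of $\cm$ by an \'etale map $S/\!/T\to M$. After shrinking, $S$ is also the pull-back of the $T$-module
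\[
H^1(X,\ad E_\xi)=\cp_0|_\xi\oplus\bigoplus_{\alpha\in\Phi}H^1(X,\xi_\alpha)
\]
by an \'etale map of quotients. The centre acts trivially on $S$. Let $U$ be the union of the images of the $S/\!/T$, with $Y-Y_0$ removed. Then (a) holds.

A closed free orbit is a whole fibre of the quotient map. So by Lemma \ref{free}, $\fm_U\to U$ is an isomorphism over an open set which is big in $\fm_U$. This set is big in $U$ as well, because the inverse image of a divisor of $U$ contains a divisor. This proves (b).

In a chart, $\fy$ is $S^T\times B\Tb$. The scheme $S^T$ is smooth and embeds in $S/\!/T$, and by Lemma \ref{toral}(b) its image is the inverse image of $Y$. Its tangent space at the base point is $\cp_0|_\xi$, so $A_0\to Y_0$ is \'etale. The fibres of this map are the $W$-orbits, and (c) follows. The normal space is the sum of the non-zero weight spaces of $H^1(X,\ad E_\xi)$, which gives (d). \qed

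\begin{rem}\label{band}\rm
The character groups of the stabilisers form a local system on $Y_0$ with fibre $Q$. Its monodromy is the usual action of $W$, which is faithful. So $A_0\to Y_0$ is the smallest cover trivialising this local system.
\end{rem}

\section{Local class groups}

For a closed point $m\in M$ let $\co_m^h$ be the henselian local ring. It is a normal domain. Put
\[
c(m)=\dim_{\mathbf Q}\ \Cl(\co^h_m)\otimes\mathbf Q .
\]

\begin{lem}\label{bound}
Let $E$ be the bundle with closed orbit lying over $m$. Then $c(m)$ is at most the dimension of a maximal torus of $\Aut E$.
\end{lem}

\pf Write $\cm_m=\cm\times_M\spec\co_m^h=[\spec C/\Gamma]$. The ring $C$ is regular and $C^\Gamma=\co_m^h$. Let $V$ be the regular locus of $\spec\co_m^h$, so that $\Cl(\co_m^h)=\Pic V$. The map $\Pic V\to\Pic\pi^{-1}(V)$ is injective, since $\pi_*\co=\co$. The map $\Pic\cm_m\to\Pic\pi^{-1}(V)$ is surjective, since $\cm_m$ is regular. Hence $c(m)$ is at most the rank of $\Pic\cm_m$.

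Let $L$ be a line bundle on $\cm_m$ such that a maximal torus of $\Aut E$ acts trivially on the fibre at $E$. It is enough to show that $L$ is torsion. After replacing $L$ by a power, the whole group scheme $\Aut E$ acts trivially on this fibre. Then $L$ has a nowhere vanishing invariant section on the closed orbit. By geometric reductivity (\cite[Appendix 1.C]{git}), a power of this section extends to an invariant section of a power of $L$ on $\spec C$.

The zero locus of this section is invariant and disjoint from the closed orbit. So there is an invariant function which vanishes on the zero locus and equals $1$ on the orbit. This function is a unit of the local ring $\co_m^h$. Therefore the zero locus is empty. \qed

\begin{rem}\label{pic}\rm
Let $m\in Y_0$. By Proposition \ref{slice}(a) we can write
\[
\fm\times_M\spec\co_m^h=[\spec B/\Tb],
\]
where $B$ is a regular $Q$-graded ring with $B_0=\co_m^h$. Since $\Tb$ is linearly reductive, the argument above applies to this stack without taking powers. Its Picard group is therefore exactly $Q$.
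\end{rem}

\begin{prop}\label{intrinsic}
The maximum of $c$ is $r$, and $Y$ is the closure of the set where the maximum is attained. In particular every isomorphism $M\to M'$ carries $Y$ onto $Y'$.
\end{prop}

\pf By Lemmas \ref{bound} and \ref{toral}(b) we have $c(m)\le r$, with equality only if $m\in Y$. For $m\in Y_0$, the scheme $\spec\co_m^h$ and the regular stack $[\spec B/\Tb]$ have a common big open set, by Proposition \ref{slice}(b). So $\Cl(\co_m^h)=Q$ by Remark \ref{pic}, and $c(m)=r$. \qed

\section{Extension to the stack and Torelli theorem}

Let $\phi:M\to M'$ be an isomorphism. Shrink $U$ and $U'$ so that $\phi(U)=U'$. By Proposition \ref{intrinsic} this replaces $A_0$ and $A_0'$ by smaller open sets which are still big and stable under the Weyl groups. We keep the same notation for them.

The next lemma is an instance of the principle that the Cox construction of a toric singularity is canonical (cf.\ \cite{cox}, \cite{sa}).

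\begin{lem}\label{lift}
The map $\phi$ lifts to an isomorphism $\fm_U\to\fm'_{U'}$, which is unique up to a unique $2$-isomorphism.
\end{lem}

\pf Identify $U$ with $U'$. By Proposition \ref{slice}(b) the two stacks have a common open subscheme $V$ which is big in both. We must extend the inclusion $V\to\fm'_{U'}$ to $\fm_U$.

Work \'etale locally on $U$, so that the target is $[S'/\Tb{}']$. A map to this stack consists of a $\Tb{}'$-torsor and an equivariant map from the torsor to the affine scheme $S'$. The torsor is given by line bundles, and these extend uniquely from $V$ to the smooth stack $\fm_U$. The equivariant map then extends by normality. Isomorphisms between such data extend uniquely for the same reason, so the local extensions glue. The same construction for $\phi^{-1}$ gives the inverse. \qed

\begin{prop}\label{data}
The isomorphism $\phi$ induces an isomorphism of varieties $\widetilde\phi:A\to A'$ and an isomorphism of lattices $h:Q'\to Q$, with the following properties.
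\begin{enumerate}
\item[(a)] $h(\Phi')=\Phi$, and $\widetilde\phi$ is equivariant for the resulting isomorphism $W\simeq W'$. Moreover $\nu'\circ\widetilde\phi=\phi\circ\nu$.
\item[(b)] There are line bundles $\lambda_\chi$ on $A_0$, depending additively on $\chi\in Q'$, such that $\widetilde\phi^*\cp'_{\alpha}\otimes\lambda_\alpha\simeq\cp_{h(\alpha)}$ for $\alpha\in\Phi'$.
\item[(c)] $\widetilde\phi$ respects the numerical classes $\kappa=\sum_{\alpha\in\Phi}\alpha^*\theta$ and $\kappa'$.
\end{enumerate}
\end{prop}

\pf The lift of Lemma \ref{lift} carries $\fy$ to $\fy'$ and identifies the two local systems of characters. By Remark \ref{band}, $\phi$ lifts to an isomorphism of the Galois covers $A_0\to A_0'$. A birational map of abelian varieties extends to an isomorphism, which we call $\widetilde\phi$.

We also get an isomorphism $A_0\times B\Tb\to A_0'\times B\Tb{}'$. It pulls back the line bundle defined by a character $\chi$ to a line bundle $\lambda_\chi$ on $A_0$ with $\Tb$ acting by a character $h(\chi)$. This isomorphism identifies the normal bundles $\mathcal N$ and $\mathcal N'$. Comparing weight spaces gives (a) and (b). Taking determinants gives (c), because the sum of all the roots is zero. \qed

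We use the classical Torelli theorem in its precise form, valid in all characteristics (\cite{se}): an isomorphism $(J,\theta)\to(J',\theta')$ equals $\pm\sigma_*$ for an isomorphism $\sigma:X\to X'$.

\begin{thm}\label{torelli}
{\rm (Torelli theorem)} Let $(X,H)$ and $(X',H')$ be non-exceptional. If $M_X(H)\simeq M_{X'}(H')$, then $X\simeq X'$ and the root systems of $H$ and $H'$ are isomorphic.
\end{thm}

\pf The root systems are identified by $h$. Write $\widetilde\phi=t+\phi_0$, where $t\in A'$ and $\phi_0$ is a homomorphism. Then $\phi_0$ is also equivariant.

Let $s\in W$ be a reflection and $v\in\Lambda$ a primitive vector with $sv=-v$. The image of $1-s$ on $A$ is $v(J)\simeq J$. On it $\kappa$ restricts to $\bigl(\sum_\alpha\alpha(v)^2\bigr)\theta$. The map $\phi_0$ carries this subvariety onto the image of $1-s'$, for the corresponding reflection $s'$. We obtain an isomorphism $J\to J'$ which pulls back $\theta'$ to a positive rational multiple of $\theta$. Both polarisations are principal, so the multiple is $1$. Hence $X\simeq X'$. \qed

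\begin{cor}
Let $(X,H)$ be non-exceptional and let $\tau$ be an automorphism of the field $k$, for instance a power of Frobenius. Then $M_X(H)$ is isomorphic to its conjugate by $\tau$ if and only if $X$ is.
\end{cor}

\pf The group $H$ is defined over the prime field, so the conjugate of $M_X(H)$ is $M_{X^\tau}(H)$. \qed

\section{Towards the automorphism group}

{\it For the rest of the paper $H$ and $H'$ are almost simple and simply connected.} So the coroots are primitive in $\Lambda$, and the simple coroots form a basis.

\begin{lem}\label{normal}
Let $\phi:M\to M'$ be an isomorphism. There is a standard isomorphism $\phi_1$ such that $\psi=\phi_1^{-1}\circ\phi$ has $\widetilde\psi={\rm id}$ and $h={\rm id}$.
\end{lem}

\pf Write $\widetilde\phi=t+\phi_0$ as before. For each root $\alpha$, the proof of Theorem \ref{torelli} gives a root $\alpha'$, determined up to sign, and a polarised isomorphism $u_\alpha:J\to J'$ with
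\[
\phi_0\circ\alpha^\vee=\alpha'^\vee\circ u_\alpha .
\]
Applying $1-s_{\beta'}$ to this equation we get
\[
\langle\beta,\alpha^\vee\rangle\,u_\beta=\langle\beta',\alpha'^\vee\rangle\,u_\alpha .
\]
If $\alpha$ and $\beta$ are not orthogonal, comparing degrees shows that $u_\beta=\pm u_\alpha$. Since $\Phi$ is irreducible, we can choose the signs of the $\alpha'$ so that all the $u_\alpha$ equal one isomorphism $u$.

It follows that $\phi_0=f\otimes u$, where $f:\Lambda\to\Lambda'$ is an isomorphism with $f(\alpha^\vee)=\alpha'^\vee$. So $f$ is an isomorphism of root data, and it comes from an isomorphism $H\to H'$. After replacing $(f,u)$ by $(-f,-u)$ if necessary, $u=\sigma_*$ for an isomorphism $\sigma:X\to X'$.

By equivariance $t$ is fixed by $W'$. Thus $\alpha'^\vee(\alpha'(t))=0$ for all roots $\alpha'$. As $\alpha'^\vee$ is primitive, $\alpha'(t)=0$. So the $T'$-bundle $t$ induces the trivial $\Tb{}'$-bundle, and it comes from a $Z'$-torsor. Composing with the inverse of the standard map given by $\sigma$, $f$ and this torsor, we may assume that $M=M'$ and $\widetilde\phi={\rm id}$.

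Now $h$ commutes with $W$, so $h=\pm1$. If $h=-1$, then $X$ is hyperelliptic by Proposition \ref{data}(b) and Lemma \ref{simple}(a). Consider the standard automorphism given by the hyperelliptic involution together with an automorphism of $H$ which inverts $T$. It acts trivially on $A$ and has $h=-1$. Composing with it finishes the proof. \qed

Fix an automorphism $\psi$ of $M$ with $\widetilde\psi={\rm id}$ and $h={\rm id}$. We write $\psi$ also for its lift to the stack, near $\fy$. By Lemma \ref{simple}(b) the line bundles $\lambda_\chi$ are trivial. So we can choose an isomorphism $\psi\circ\iota\simeq\iota$, and by the same lemma $\psi$ then acts on $\cp_\alpha$ by a scalar
\[
c_\alpha\in k^* .
\]
It acts on $\cp_0$ by $c_0=1$. Changing the chosen isomorphism by an element $\tau\in\Tb(k)$ multiplies $c_\alpha$ by $\alpha(\tau)$.

\section{Colliding modifications and the Lie bracket}

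Let $x_\alpha:\mathbf G_a\to H$ be the root homomorphisms of a Chevalley system, and $e_\alpha\in{\rm Lie}\,H$ their derivatives.

\begin{prop}\label{bracket}
If $\alpha,\beta\in\Phi$ and $[e_\alpha,e_\beta]\ne0$, then $c_{\alpha+\beta}=c_\alpha c_\beta$.
\end{prop}

\subsection{\it Second order families}

Let $D$ be a scheme with a map $\xi:D\to A_0$, and let $\mathcal A,\mathcal B$ be line bundles on $D$. Let $D^\sharp$ be the subscheme $a^2=b^2=0$ of the total space of $\mathcal A\oplus\mathcal B$, where $a,b$ are the fibre coordinates. Let $\Tb$ act on $\mathcal A$ by $\alpha$ and on $\mathcal B$ by $\beta$. A {\it jet} is a morphism
\[
F:[D^\sharp/\Tb]\to\fm
\]
together with an identification of its restriction to $D\times B\Tb$ with $\iota\circ\xi$. A $T$-equivariant deformation of the family $E_\xi$ over $D^\sharp$ gives a jet.

\'Etale locally on $D$, a jet is simply an equivariant map from $D^\sharp$ to a slice $S$. Indeed, the only ambiguity is an invariant $\Tb$-valued function congruent to $1$ modulo $ab$, and this acts trivially because $D$ maps to $S^T$.

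Modulo $ab$, a jet is given by its {\it linear part}, which is a pair of maps $\mathcal A\to\xi^*\cp_\alpha$ and $\mathcal B\to\xi^*\cp_\beta$. Two jets with the same linear part have a well-defined difference
\[
F'-F\in{\rm Hom}(\mathcal A\otimes\mathcal B,\ \xi^*\cp_{\alpha+\beta}).
\]
Let $m_c$ be the automorphism of $D^\sharp$ which scales $\mathcal A$ by $c_\alpha$ and $\mathcal B$ by $c_\beta$. The jets $\psi\circ F$ and $F\circ m_c$ have the same linear part. Put
\[
\Delta(F)=\psi\circ F-F\circ m_c .
\]
This commutes with base change in $D$. If $F$ and $F'$ have the same linear part, then
\begin{equation}\label{delta}
\Delta(F')-\Delta(F)=(c_{\alpha+\beta}-c_\alpha c_\beta)\,(F'-F).
\end{equation}

\subsection{\it Proof of Proposition \ref{bracket}}

Fix distinct points $x,y\in X$ and take $D=A_0$. Let $\mathcal A$ be the bundle of simple polar parts of $\xi_\alpha$ at $x$, and $\mathcal B$ that of $\xi_\beta$ at $y$. Thus $\mathcal A\simeq\alpha^*\cl_x$ and $\mathcal B\simeq\beta^*\cl_y$. Modify the gluing of $E_\xi$ at $x$ by $x_\alpha$ of the first polar part, and at $y$ by $x_\beta$ of the second. This gives a jet $F_{x,y}$. By Lemma \ref{vanish},
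\begin{equation}\label{zero}
\Delta(F_{x,y})=0\qquad\mbox{for general }(x,y).
\end{equation}

We now fix $\xi\in A_0$ and let $x$ and $y$ vary. Choose an open set $X_0\subset X$ on which $\xi$ is trivial and which carries an \'etale coordinate $z$. Let $D\subset X_0\times X_0$ be an open neighbourhood of the diagonal on which $z(x)=z(y)$ only if $x=y$. Modify the gluing of $E_\xi$ along the formal neighbourhood of the divisor $x+y$ by
\[
\gamma=x_\alpha\Bigl(\frac{a}{z-z(x)}\Bigr)\cdot x_\beta\Bigl(\frac{b}{z-z(y)}\Bigr).
\]
This gives a jet $F$ over {\it all} of $D$, including the diagonal. So $\Delta(F)$ is a regular function on $D$ with values in $\cp_{\alpha+\beta}|_\xi$.

We compare $F$ with $F_{x,y}$ for $x\ne y$. The modified bundle is unchanged when $\gamma$ is multiplied on the right by a regular $H$-valued function. At $x$ the second factor of $\gamma$ is regular and may be dropped. At $y$ the first factor is regular, and we move it to the right before dropping it. Since $a^2=b^2=0$, this replaces $\gamma$ by
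\[
\Bigl(1+\frac{ab\,[e_\alpha,e_\beta]}{(z-z(x))(z-z(y))}\Bigr)\cdot x_\beta\Bigl(\frac{b}{z-z(y)}\Bigr).
\]
Therefore
\[
F-F_{x,y}=\frac{\omega(y)}{z(y)-z(x)},
\]
where $\omega(y)\in H^1(X,\ad E_\xi)$ is the class of the polar part $[e_\alpha,e_\beta]/(z-z(y))$ at $y$.

The line bundle $K_X\otimes\xi_{\alpha+\beta}^{-1}$ has a non-zero section. So by Serre duality $\omega(y)\ne0$ for general $y$, and $F-F_{x,y}$ has a pole along the diagonal. By (\ref{delta}) and (\ref{zero}), its product with the constant $c_{\alpha+\beta}-c_\alpha c_\beta$ is the regular function $\Delta(F)$. Hence this constant is zero. \qed

\begin{cor}\label{character}
The function $\alpha\mapsto c_\alpha$ extends to a character of $Q$. So the isomorphism $\psi\circ\iota\simeq\iota$ can be chosen with all $c_\alpha=1$.
\end{cor}

\pf The coroots are primitive, so $[e_\alpha,e_{-\alpha}]\ne0$ for every $p$. Hence $c_{-\alpha}=c_\alpha^{-1}$. By induction on the height, it suffices to prove that $c_\alpha c_\beta c_\gamma=1$ for any three roots with $\alpha+\beta+\gamma=0$.

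Recall that $[e_\alpha,e_\beta]=\pm(q+1)e_{\alpha+\beta}$, where $q$ is the largest integer such that $\beta-q\alpha$ is a root. If one of the three roots is long, call it $\alpha$; then $q=0$. If all three are short, then $q=0$ except in type $G_2$, where $q=1$. So Proposition \ref{bracket} gives the claim unless $H$ has type $G_2$ and $p=2$.

In that case, note that $\psi$ acts by $t=c_\alpha c_\beta c_\gamma$ on the bundle $\cp_\alpha\otimes\cp_\beta\otimes\cp_\gamma$, which has weight zero. The weight zero part of $\mathcal N^{\otimes3}$ descends to $Y_0$ together with the action of $\psi$. So $t$ is unchanged when the triple is moved by $W$. Since $-1\in W$ we get $t=t^{-1}$, and $t=1$ because $p=2$. \qed

\section{Rigidity theorem}

Let $\ci$ be the ideal of $\fy$ in $\fm_U$, and put $\cf^n=\pi_*\ci^n\subset\co_U$. The automorphism $\psi$ fixes $Y_0$ pointwise and preserves this filtration along $Y_0$. Taking invariants under a torus is exact. So by Proposition \ref{slice}, the pull-back to $A_0$ of $\bigoplus\cf^n/\cf^{n+1}$ is the sheaf of algebras
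\[
\cR=(\Sym\mathcal N^\vee)^{\Tb}=\bigoplus_{\sum a_\alpha\alpha=0}\cR_{\mathbf a},
\]
where $\cR_{\mathbf a}$ has degree $\sum a_\alpha$. By Corollary \ref{character}, $\psi$ acts trivially on $\cR$.

\begin{prop}\label{rigid}
The automorphism $\psi$ is the identity.
\end{prop}

\pf Fix $\xi\in A_0$ and put $m=\nu(\xi)$. Let $B$ be the $Q$-graded ring of Remark \ref{pic}, and $I\subset B$ the ideal of $\fy$. Then ${\rm gr}_IB$ is the symmetric algebra of $\mathcal N^\vee$ over $\co^h_{A,\xi}$.

Since $h={\rm id}$, the map $\psi$ acts trivially on $\Pic[\spec B/\Tb]=Q$. It therefore comes from a graded automorphism $\Psi$ of $B$. For $\tau\in\Tb(B_0)$ we may compose $\Psi$ with the automorphism which multiplies $B_\chi$ by $\chi(\tau)$, and this does not change $\psi$. By Corollary \ref{character} we can arrange in this way that $\Psi$ acts trivially on ${\rm gr}_IB$.

We prove the following two statements by induction on $n\ge1$.
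\begin{enumerate}
\item[(i)] Along $Y_0$ we have $(\psi^*-1)\cf^j\subset\cf^{j+n}$ for all $j\ge0$.
\item[(ii)] $\Psi$ can be chosen with $(\Psi-1)I^j\subset I^{j+n}$ for all $j\ge0$.
\end{enumerate}
The case $n=1$ has just been seen. Assume both statements for $n$. Then $\psi^*-1$ induces a derivation $\delta$ of $\cR$ over $A_0$ which raises degrees by $n$. Likewise $\Psi-1$ induces a $\Tb$-invariant derivation $\widetilde\delta$ of ${\rm gr}_IB$, whose restriction to the invariants is the stalk of $\delta$.

\medskip
{\it We claim that $\delta=0$.} Its restriction to $\co_{A_0}$ is a section of $\cp_0\otimes\bigoplus\cR_{\mathbf b}$, the sum being over certain $\mathbf b\ne0$. The bundle $\cp_0$ is trivial, so this section vanishes by Proposition \ref{slopes} with $\mathbf a=0$. Thus $\delta$ and $\widetilde\delta$ are linear over the functions on $A_0$.

Suppose that $\delta$ has a non-zero component $\cR_{\mathbf a}\to\cR_{\mathbf b}$. Its stalk at $\xi$ is non-zero and comes from $\widetilde\delta$. Now $\widetilde\delta$ replaces one factor of a monomial by $n+1$ factors. So there are roots $\alpha,\beta_0,\dots,\beta_n$ such that $\mathbf b$ is obtained from $\mathbf a$ by removing $\alpha$ and adding the $\beta_i$. By Proposition \ref{slopes},
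\[
\beta_0(v)^2+\dots+\beta_n(v)^2\le\alpha(v)^2\qquad\mbox{for all }v\in\Lambda .
\]
Taking $v\in\ker\alpha$ shows that each $\beta_i$ is $\pm\alpha$. The inequality then reads $n+1\le1$, which is false. This proves the claim, and with it (i) for $n+1$.

\medskip
So $\widetilde\delta$ kills the invariants. By Lemma \ref{free}, a big open subset of $\spec{\rm gr}_IB$ is a $\Tb$-torsor over an open subset of the quotient. On it $\widetilde\delta$ is an invariant vertical vector field. Write $\Tb=\mathbf G_m^r$, and let $\partial_1,\dots,\partial_r$ be the vector fields of the factors. Then
\[
\widetilde\delta=\sum f_i\,\partial_i
\]
for invariant functions $f_i$ of degree $n$. These extend to the whole spectrum by normality.

Lift the $f_i$ to elements $\widetilde f_i\in B_0\cap I^n$, and put $\tau=(1+\widetilde f_i)_i\in\Tb(B_0)$. The automorphism of $B$ defined by $\tau$ has the same leading term $\widetilde\delta$ as $\Psi$. Composing $\Psi$ with its inverse gives (ii) for $n+1$. This completes the induction.

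By (i) and Krull's intersection theorem, $\psi$ acts trivially on the local ring of $M$ at $m$. Since $M$ is an irreducible variety, $\psi$ is the identity. \qed

\begin{thm}\label{main}
Let $(X,H)$ and $(X',H')$ be non-exceptional, with $H$ and $H'$ almost simple and simply connected. Then every isomorphism $M_X(H)\to M_{X'}(H')$ is standard, and
\[
\Aut M_X(H)=H^1_{\rm fppf}(X,Z)\rtimes\bigl(\Out H\times\Aut X\bigr).
\]
\end{thm}

\pf The first statement follows from Lemma \ref{normal} and Proposition \ref{rigid}. It remains to show that the semidirect product acts faithfully.

Let $\zeta$ be a $Z$-torsor, $f$ an automorphism of $H$ preserving $T$, and $\sigma$ an automorphism of $X$. The corresponding standard map acts on $A$ by $t+f\otimes\sigma_*$, where $t$ is the $T$-bundle induced by $\zeta$. It acts on the stabiliser $\Tb$ by $f$.

Suppose that it is the identity on $M$. By the uniqueness in Lemma \ref{lift}, these two actions are those of a single element of $W$. After changing $f$ by an inner automorphism, both are trivial. Then $f$ is trivial on $T$ and so is inner. Also $\sigma_*=1$, so $\sigma$ is the identity. Finally $t=0$. The map $H^1_{\rm fppf}(X,Z)\to H^1(X,T)$ is injective because $T(k)\to\Tb(k)$ is surjective, so $\zeta$ is trivial. \qed

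\begin{rem}\rm
In characteristic $2$ there are inseparable isogenies between $Sp(2n)$ and $Spin(2n+1)$. By Theorem \ref{torelli} the moduli spaces for these two groups, which have the same dimension, are nevertheless not isomorphic for $n\ge3$. Similarly, by Theorem \ref{main} the special isogenies of $B_2$, $F_4$ and $G_2$ give rise to no additional automorphisms.
\end{rem}

\end{document}
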